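\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb Z_{\ge 0}}
\newcommand{\W}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\bt}{\boxtimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Multiplets of primary fields]{Vertex algebras generated by a multiplet of primary fields}
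\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple vertex operator superalgebras which are strongly generated by the conformal vector and $n\ge2$ primary fields of the same parity and the same weight $\de>2$, except when these fields are bosons of even weight. No symmetry and no condition on the central charge is assumed. The list consists of the doublet algebras $\cA(p)$, the triplet algebras $\W(p)$, and two algebras of central charge $-30$ with three and seven generators of weight three. In particular, $\W(p)$ is the only simple vertex operator algebra of type $\W(2,\de,\de,\de)$ with $\de\ge5$ odd. The numbers $3$ and $7$ come from Hurwitz's theorem on composition algebras.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

An extension of the Virasoro algebra by primary fields depends on very few constants, and the Jacobi identity overdetermines them. Starting with Zamolodchikov's algebra $\W(2,3)$ \cite{Z}, many such extensions were found by solving these equations one weight at a time \cite{BFK}, \cite{KW}, \cite{EHH}. Kausch \cite{Ka} considered extensions by a multiplet of fields of equal weight. For small odd weights he found triplets at the central charges
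$$c_{p,1}=1-\frac{6(p-1)^2}{p},\qquad p\ge2,$$
and he proposed a construction by screening operators for all $p$. The resulting triplet algebra $\W(p)$ is simple and is strongly generated by the conformal vector and three primary fields of weight $2p-1$ \cite{AM1}. For even $p$ it has an extension $\cA(p)$, the doublet algebra, with two primary generators of weight $(3p-2)/4$ \cite{FFT}, \cite{AM2}.

These algebras are now basic examples in logarithmic conformal field theory. It is natural to ask whether there are other multiplets, of larger size, without symmetry, or at other central charges. The equations grow quickly with the weight (cf.\ \cite{EHH}), and to our knowledge the question has been examined only for small weights or for vanishing couplings. Here we answer it for all odd and half-integral weights, and for fermions of any weight.

Our vertex operator superalgebras are $\frac12\N$-graded, with $V_0=\C\one$, and parity is not tied to weight. We say that $V$ is \emph{of type $\W(2,\de^n)$} if it is simple and is strongly generated by the conformal vector $\omega$ and an $n$-dimensional space $U$ of primary vectors of weight $\de>2$, all of the same parity. We consider two cases:
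\begin{center}
(A) $U$ is even and $\de$ is an odd integer;\qquad (B) $U$ is odd or $\de\notin\Z$.
\end{center}

\begin{theorem}\label{main}
Let $V$ be of type $\W(2,\de^n)$ with $n\ge2$, and assume (A) or (B). Then $V$ is isomorphic to exactly one of the following algebras, and all of them occur.
\begin{enumerate}
\item[(i)] The doublet algebra $\cA(p)$, $p\ge4$ even. Here $n=2$, $\de=\frac{3p-2}4$, $c=c_{p,1}$.
\item[(ii)] The triplet algebra $\W(p)$, $p\ge2$. Here $n=3$, $\de=2p-1$, $c=c_{p,1}$.
\item[(iii)] One of two algebras with $\de=3$, $c=-30$, having $n=3$ and $n=7$.
\end{enumerate}
\end{theorem}

The algebras in (iii) are obtained from the Feigin--Tipunin algebra of type $A_2$ \cite{FT}, \cite{S1}. Weight three is within reach of direct calculation, and we claim no priority for these two solutions. What is new is the completeness of the list. Bosons of even weight are not covered by the theorem.

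The proof has three parts. First we show that in case (A) the space $U$ carries a vector product, so that $n=3$ or $7$ (Proposition \ref{hurwitz}), and we settle $\de=3$. Next we show that for $\de\ne3$ the generators must satisfy a Virasoro null vector equation (Theorem \ref{nofree}). This rests on a formal free field realization, which determines the Verma modules of a freely generated algebra $\W(2,\de)$. Finally, we use the tensor categories of Virasoro modules from \cite{CJORY}, \cite{MY}, \cite{MS} to decide which null vectors can occur (Theorem \ref{degenerate}).

\section{Multiplets and vector products}

We write $Y(a,z)=\sum a_{(j)}z^{-j-1}=\sum a(j)z^{-j-{\rm wt}\,a}$. For $a$ primary of weight $\de$,
\begin{equation}\label{ward}
[L(m),a(j)]=((\de-1)m-j)\,a(m+j).
\end{equation}
Let $V$ be of type $\W(2,\de^n)$, $n\ge1$, in case (A) or (B). Denote by $\cL$, $X_u$ and $\cX$ the Virasoro submodules generated by $\one$, by $u\in U$ and by $U$. Let $X_u\cdot X_v$ be the span of the coefficients of $Y(x,z)y$, $x\in X_u$, $y\in X_v$. It is the Virasoro module generated by all $u_{(j)}v$. We identify the Verma module $M(\de)$ with $\cU(Vir_-)$, so its elements act on $U$.

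Since $V$ is simple and $V_1=0$, it has a nondegenerate invariant form $\langle\,,\rangle$ (cf.\ \cite{L1}). The modules $\cL$ and $\cX$ are orthogonal, and they span $V$ in weights less than $2\de$. Hence
\begin{equation}\label{low}
V_k=\cL_k\oplus\cX_k\cong\big(L(c,0)\oplus L(c,\de)\otimes U\big)_k\qquad(k<2\de).
\end{equation}
In particular $c\ne0$.

For $a,b\in U$ define $(a,b)$ by $a_{(2\de-1)}b=(a,b)\one$. This form is nondegenerate. By skew-symmetry it is symmetric if the parity of $U$ is $2\de$ modulo $2$, and antisymmetric otherwise. Let $a\times b$ be the component of $a(0)b$ in $U$; we set it to zero in case (B). In case (A), skew-symmetry and invariance show that $(a,b\times u)$ is alternating.

By (\ref{ward}), the pairings of any $a_{(j)}b$ with $\cL$ and with $\cX$ depend only on $(a,b)$ and on $a\times b$, respectively. So (\ref{low}) gives
\begin{equation}\label{ope}
a_{(j)}b=(a,b)\,v_j+s_j(a\times b)\qquad(j\ge0),
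\end{equation}
where $v_j\in\cL$ and the linear maps $s_j:U\to\cX$ are determined by $c$ and $\de$. For example, $v_{2\de-3}=\frac{2\de}{c}\omega$.

\begin{lemma}\label{basic}
{\rm(i)} A singular vector of $M(\de)$ of positive level less than $\de$ annihilates $U$. If $\times=0$, the same holds for positive levels less than $2\de$.

{\rm(ii)} Let $\tilde V$ be another such algebra with the same $c$, $\de$ and parity. Every linear isomorphism $U\to\tilde U$ preserving $(\,,)$ and $\times$ extends to an isomorphism $V\to\tilde V$.
\end{lemma}
\begin{proof}
(i) The image of the singular vector is orthogonal to $\cL$ and $\cX$. Below weight $3\de$, the space $V$ is spanned by $\cL$, $\cX$ and the $X_a\cdot X_b$. The latter are orthogonal to $\cX$ if $\times=0$.

(ii) By (\ref{ope}) the modes of the generators have the same commutators in both algebras. These commutators determine the vacuum coefficient of every product of modes. So corresponding monomials have the same pairings, and both forms are nondegenerate.
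\end{proof}

The next argument is the one used in \cite{BFK}, \cite{EHH} to exclude pairs of fields with vanishing couplings.

\begin{lemma}\label{commute}
If $(a,b)\ne0$, there is no nonzero $u\in U$ with $a_{(j)}u=b_{(j)}u=0$ for all $j\ge0$.
\end{lemma}
\begin{proof}
The commutator formula would give $(a_{(j)}b)_{(m)}u=0$ for all $j,m\ge0$. For $j=2\de-3$ and $m=1$ this says $L(0)u=0$.
\end{proof}

\begin{proposition}\label{hurwitz}
Assume $n\ge2$. In case {\rm(B)} we have $n=2$ and the form is antisymmetric. In case {\rm(A)} there is $\gamma\ne0$, depending only on $c$ and $\de$, such that
\begin{equation}\label{cross}
H\times(H\times u)=\gamma\big((H,H)u-(H,u)H\big)\qquad(H,u\in U).
\end{equation}
Consequently $n=3$ or $7$. In both cases $V$ is determined by $(c,\de,n)$.
\end{proposition}
\begin{proof}
In case (B), unless $U$ is a symplectic plane, there are $a,b$ with $(a,b)\ne0$ and a nonzero $u$ orthogonal to both. This contradicts (\ref{ope}) and Lemma \ref{commute}. The parity of $U$ is then fixed by $\de$.

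In case (A) take $(H,H)\ne0$ and $u\perp H$. By (\ref{ope}) and (\ref{ward}),
$$H(j)u=0\quad(j>0),\qquad H(0)u=H\times u,\qquad H(-1)u=\tfrac12L(-1)(H\times u).$$
Since $H\times u\perp H$, we get
$$[H(1),H(-1)]u=\tfrac\de2\,H\times(H\times u).$$
As $H\times H=0$, the commutator on the left is a sum of zero modes of elements of $\cL$. It acts on $u$ by $(H,H)$ times a scalar depending only on $c$ and $\de$. This proves (\ref{cross}) for $(H,H)\neq0$, and hence for all $H$. By Lemma \ref{commute} the map $u\mapsto H\times u$ is injective on $H^\perp\ne0$, so $\gamma\ne0$.

Thus $(-\gamma)^{-1/2}\times$ is a vector cross product. By Hurwitz's theorem these exist only in dimensions $1,3,7$, and over $\C$ they are unique up to isometry \cite{BG}. Lemma \ref{basic}(ii) gives the last assertion.
\end{proof}

If $n\ge2$ we can therefore choose $E,F\in U$ with $(E,E)=0$ and $(E,F)\ne0$. Then
\begin{equation}\label{null}
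E_{(j)}E=0\qquad(j\ge0).
\end{equation}

\section{Multiplets of weight three}

\begin{proposition}\label{three}
In case {\rm(A)} with $\de=3$ and $n\ge2$, we have $c=-2$ or $c=-30$.
\end{proposition}
\begin{proof}
We have $c\ne-22/5$. Otherwise (\ref{low}) would make $V$ a module for the Yang--Lee model, which has no weight $3$. So a suitably normalized $H\in U$ satisfies the relations of $\W(2,3)$ \cite{Z}. On a primary vector of weight $3$, these relations show that $[H(k),H(-k)]$ acts by $\pi_k$, where
$$\pi_1=\frac{3(98-c)}{22+5c},\qquad \pi_2=\frac{24(c+30)}{22+5c}.$$
Take $0\ne u\perp H$. Put $y=H\times u$, so that $H\times y=w^2u$ with $w\ne0$. By (\ref{ope}), $H(-2)u=(\alpha L(-2)+\beta L(-1)^2)y$. Applying $L(1)$ and $L(2)$ gives
$$3\alpha+14\beta=2,\qquad (12+\tfrac c2)\alpha+18\beta=6.$$
Thus $(7c+114)\alpha=48$, and
$$\pi_1=\tfrac32w^2,\qquad\pi_2=(6\alpha+12\beta)w^2=\frac{12(c+30)}{7c+114}\,w^2.$$
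Eliminating $w^2$ we obtain $(c+30)(c+2)=0$.
\end{proof}

\begin{proposition}\label{thirty}
There are algebras of types $\W(2,3^7)$ and $\W(2,3^3)$ with $c=-30$ and $U$ even.
\end{proposition}
\begin{proof}
Let $\Lambda$ be the weight lattice of $sl_3$. The lattice $\sqrt3\Lambda$ is even. Equip $V_{\sqrt3\Lambda}$ with the Feigin--Tipunin conformal vector for $p=3$, which has $c=-30$. Let $B$ be the joint kernel of the two screening operators $e^{-\alpha_i/\sqrt3}_{(0)}$. It is a vertex operator subalgebra, graded by the three cosets of the root lattice.

We use Sugimoto's theorems \cite{S1}, \cite{S2}, which apply because $p=3$ is at least the Coxeter number. The component of degree zero is a simple vertex operator algebra, and
$$\sum_k\dim B_k\,q^k=\sum_{\mu\in\Lambda_+}\dim V(\mu)\;q^{\frac32(\mu,\mu)+2(\mu,\rho)}\,\frac{\prod_{\alpha>0}(1-q^{(\mu+\rho,\alpha)})}{\prod_{k\ge1}(1-q^k)^2}.$$
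The two fundamental weights start at $q^3$, and all other nonzero $\mu$ at $q^7$ or later. So the series begins
\begin{equation}\label{dims}
1+q^2+8q^3+9q^4+16q^5+\cdots.
\end{equation}
A lattice vertex algebra has no zero divisors, so a nonzero graded ideal of $B$ meets the component of degree zero. Hence the invariant form on $B$ is nondegenerate.

The orthogonal complement $U$ of $L(-1)\omega$ in $B_3$ consists of primary vectors and has dimension $7$. At $c=-30$ the vacuum Virasoro module and $M(3)$ are simple. Comparing with (\ref{dims}), we see that $B$ is spanned by Virasoro descendants of $\one$ and $U$ in weights less than $6$. So the subalgebra generated by $\omega$ and $U$ is strongly generated by them, and its simple quotient is of type $\W(2,3^7)$.

By Proposition \ref{hurwitz}, $U$ is the space of imaginary octonions. The imaginary quaternions form a nondegenerate subspace closed under $\times$. By (\ref{ope}), this subspace and $\omega$ strongly generate a subalgebra, whose simple quotient is of type $\W(2,3^3)$.
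\end{proof}

\section{Nondegenerate multiplets}

We call $U$ \emph{degenerate} if it is annihilated by a nonzero homogeneous element of $M(\de)$ of level less than $2\de$. Let $V_c$ be the universal Virasoro vertex algebra. In this section and the next we assume that $n\ge2$ and that $U$ is not degenerate.

The map $V_c\to V$ is then injective in weights less than $2\de$. Indeed, otherwise a singular vector $N=L(-2)^k\one+\cdots$ with $2k<2\de$ vanishes in $V$, and $N_{(-1)}$ annihilates $U$. So we may regard the $v_j$ in (\ref{ope}) as elements of $V_c$.

Consider the Jacobi identity for $(H,H,H)$, where $(H,H)\ne0$, in case (A), and for $(E,E,F)$ in case (B). It says that certain elements of $M(\de)$, of level at most $2\de-2$, annihilate $H$, respectively $E$. Up to a scalar these elements do not depend on the chosen vectors, so they annihilate $U$. Hence they are zero: \emph{the Jacobi identity holds in the Verma module}.

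We write $L=\omega$ and use $\la$-brackets.

\begin{proposition}\label{leading}
We are in case {\rm(A)}, and after rescaling $H$,
\begin{equation}\label{lead}
[H_\la H]=\de^2(\la+\tfrac12\pa)(2L)^{\de-1}+(\text{terms of degree at most $\de-2$ in $L$}).
\end{equation}
\end{proposition}
\begin{proof}
Filter $V_c$ and $M(\de)$ by the number of factors $\pa^iL$. Let $D(\la)$ be the part of top degree $k$ in $\sum_j v_j\la^j/j!$. We have $k\ge1$, since $\omega$ occurs. The top degree parts of the Jacobi identities are the classical identities for the brackets
$$\{L_\la L\}=(\pa+2\la)L,\qquad\{u_\la L\}=((\de-1)\pa+\de\la)u,\qquad\{a_\la b\}=(a,b)D(\la).$$

The identity for $(L,a,b)$ says that $D(\pa)$ is a differential operator from $(1-\de)$-densities to $\de$-densities, naturally attached to the quadratic differential $L$. Where $L\ne0$ we can choose a coordinate $s$ in which $L=1$. By homogeneity $D$ is then a nonzero multiple of $\pa^m$, where $m=2\de-1-2k$. So, up to a nonzero constant,
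\begin{equation}\label{natural}
D(\pa)=L^{\de/2}\,(L^{-1/2}\pa)^m\,L^{(\de-1)/2}.
\end{equation}

In case (B), (\ref{null}) gives $\{E_0D(\la)\}=\pm\{E_\la D(0)\}$. Evaluate at the constant functions $L=E=1$. The left side vanishes. The bracket on the right is the first variation of $D(\pa)1$ in the direction $\dot L=\de\la e^{\la s}$, at $s=0$. By (\ref{natural}) it equals $\frac12\de(\de-1)\la^{m+1}$ if $m\ge1$, and $\frac12\de(2\de-1)\la$ if $m=0$. This is a contradiction.

In case (A), $m$ is odd. Test the identity for $(H,H,H)$ on $e^{xs},e^{ys},e^{zs}$, at $L=1$ and $H=e^{-(x+y+z)s}$. Varying (\ref{natural}) we obtain
$$\sum_{\rm cyclic}\big(x-(\de-1)(y+z)\big)\Big(\de y^m-(\de-1)z^m-\sum_{i=0}^{m-1}(-z)^iy^{m-i}\Big)=0 .$$
At $z=0$ the left side is $(\de^2-1)(xy^m-x^my)$. So $m=1$, and (\ref{natural}) gives (\ref{lead}).
\end{proof}

\section{Verma modules of a freely generated algebra $\W(2,\de)$}

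We keep the assumptions of the previous section and suppose that $\de\ge5$. The brackets of $L$ and $H$ define a non-linear Lie conformal algebra. By \cite{DK1} there is a vertex operator algebra $\cU$ freely generated by $L$ and $H$ with these brackets, and $V$ is a $\cU$-module. Let $\cM(h,w)$ be the Verma module of $\cU$ with eigenvalues $h,w$ of $L(0),H(0)$ on the top. It has a PBW basis \cite{DK2}, and so has the character of a Fock module of rank two.

Give $h$ and the modes of $L$ degree $2$, and give $w$ and the modes of $H$ degree $\de$. Every commutator lowers the degree by at least $2$. So the diagonal entries of $H(0)-w$ in the PBW basis have degree less than $\de$. They are also odd in $w$, because of the automorphism $H\mapsto-H$. Therefore they vanish:
\begin{equation}\label{trace}
\text{the trace of $H(0)$ on each level of $\cM(h,w)$ is $w$ times its dimension.}
\end{equation}

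\subsection{A formal free field realization}
Let $\ep$ be a variable of weight $-1$. Define elements $a,\ell\in\cU[\ep^{\pm1}]$, of weights $1$ and $2$, by
$$2\ep^2L=1+2\ep a,\qquad \ep^\de H=b-\de^2\ep^2\ell,\qquad\text{where }\ b=1+\de\ep a+\tfrac12\de(\de-2)\ep^2\,a_{(-1)}a.$$
Ordered monomials in the derivatives of $a$ and $\ell$ form a basis of $\cU[\ep^{\pm1}]$. Let $\cU_\ep$ be their span over $\C[\ep]$.

\begin{lemma}\label{contract}
$\cU_\ep$ is a vertex subalgebra, and $\cU_\ep/\ep\cU_\ep\cong\cH\otimes V_{c'}$ for some $c'$. Here $\cH$ is the Heisenberg vertex algebra generated by $a$, and $V_{c'}$ is generated by $\ell$.
\end{lemma}
\begin{proof}
Write $O_a(\ep^k)$ for $\ep^k$ times a polynomial in $\ep$, $\la$ and the derivatives of $a$. We have $[a_\la a]=\la+\ep(\pa+2\la)a+O_a(\ep^2)$. This gives
\begin{align*}
[a_\la b]&=\ep(\pa+\de\la)b+O_a(\ep^3),\\
[b_\la b]&=\de^2\ep^2\la+\de^2(\de-1)\ep^3(\pa+2\la)a+O_a(\ep^4).
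\end{align*}
Comparing the first line with $[a_\la H]=\ep(\pa+\de\la)H$, we get
$$[a_\la\ell]=\ep(\pa+\de\la)\ell+O_a(\ep).$$
By (\ref{lead}), $\ep^{2\de}[H_\la H]$ agrees with $[b_\la b]$ up to $O_a(\ep^4)$. Hence
$$[\ell_\la\ell]=\de^{-2}\ep^{-2}\big([b_\la\ell]+[\ell_\la b]\big)+O_a(1)\equiv(\pa+2\la)\ell+O_a(1)\pmod{\ep\,\cU_\ep[\la]}.$$
So the brackets of the generators lie in $\cU_\ep$. The usual reordering, by induction on the conformal weight in $\cU$, shows that $\cU_\ep$ is a subalgebra.

Modulo $\ep$, the element $\ell$ commutes with $a$, and so does $[\ell_\la\ell]$. The term $O_a(1)$ is therefore a scalar, and by homogeneity it is a multiple of $\la^3$.
\end{proof}

Put $\cA=\cH\otimes V_{c'}$, and call its generators $J$ and $T$. Its grading comes from the conformal vector $\nu_0=\frac12J_{(-1)}J+T$. The next lemma is a form of the Cartan homotopy argument (cf.\ \cite{BKV}).

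\begin{lemma}\label{rigid}
There is a homogeneous isomorphism $\iota$ from the $\ep$-adic completion of $\cU_\ep$ to $\cA[[\ep]]$, with $\iota(a)\equiv J$ and $\iota(\ell)\equiv T$ modulo $\ep$.
\end{lemma}
\begin{proof}
Lift $\nu_0$ to an element $\nu$ of weight $2$. Suppose that $\pa-\nu_{(0)}\equiv\ep^kd$ modulo $\ep^{k+1}$, with $k\ge1$. Then $d$ is a derivation of $\cA$ of weight $k+1$. Put $\xi=d\nu_0$. Commuting $d$ with $(\nu_0)_{(1)}$ and with $(\nu_0)_{(0)}=\pa$ gives
$$\xi_{(1)}=-(k+1)d,\qquad \xi_{(0)}=0.$$
By skew-symmetry, $0=\xi_{(0)}\nu_0\in(k+2)\pa\xi+\pa^2\cA$. Since $\pa$ is injective in positive weights, $\xi=\pa\xi'$ for some $\xi'$. Thus $d=\xi'_{(0)}/(k+1)$, and we can correct $\nu$ by a multiple of $\ep^k\xi'$. In the limit we obtain $\nu_{(0)}=\pa$.

Let $\Delta$ be the weight operator. Both $\Theta=\Delta$ and $\Theta=\nu_{(1)}$ satisfy
$$[\Theta,Y(v,z)]=Y(\Theta v,z)+z\pa_zY(v,z).$$
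So $\Delta-\nu_{(1)}$ is a $\C$-linear derivation. It acts by $-k$ on $\ep^k\cU_\ep/\ep^{k+1}\cU_\ep$. Its kernel is therefore a subalgebra which maps isomorphically onto $\cA$.
\end{proof}

\subsection{Singular vectors}
We use the following coordinates, familiar as the flat coordinates of a dihedral group:
\begin{equation}\label{xy}
h=\tfrac12(x^2+y^2)+\tfrac{c-2}{24},\qquad w=\re(x+iy)^\de:=\tfrac12\big((x+iy)^\de+(x-iy)^\de\big).
\end{equation}
Write $\cM[x,y]$ for the corresponding Verma module. Put $c'=13-6\kappa-6\kappa^{-1}$ and $y_{r,s}=(r\kappa-s)/\sqrt{2\kappa}$.

\begin{proposition}\label{lines}
Let $x=\ep^{-1}$, and work over $\C((\ep))$. The module $\cM[x,y]$ is simple for generic $y\in\C$. For $r,s\ge1$, the module $\cM[x,y_{r,s}]$ contains $\cM[x,y_{r,-s}]$, starting at level $rs$.
\end{proposition}
\begin{proof}
We pass to the cylinder. Positive energy modules of a vertex operator algebra correspond to graded $\phi$-coordinated modules of the same vertex algebra \cite{Zh}, \cite{L2}. Under this correspondence primary generators keep their modes, and the zero mode of the conformal vector becomes $L(0)-c/24$. The axioms of a $\phi$-coordinated module do not involve the conformal vector, so such modules can be pulled back along $\iota$.

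Let $\mathcal N$ be the tensor product of the Fock module with $J(0)=j$ and the Virasoro Verma module of weight $\frac12y^2+\frac{c'-1}{24}$. Then $\mathcal N((\ep))$ is a $\cU$-module. By Nakayama's lemma it is generated by its top vector, and it is simple if $\mathcal N$ is. By its character it is a Verma module $\cM(h,w)$. The Virasoro Verma module has a singular vector of level $rs$ at $y=y_{r,s}$, and $y_{r,-s}^2=y_{r,s}^2+2rs$. It therefore suffices to prove (\ref{xy}) with $x=\ep^{-1}+j$.

For $v\in\cA$ let $Z(v)$ be the graded trace on $\mathcal N$ of the zero mode of $v$, divided by the character. Realize $T=\frac12K_{(-1)}K+{\rm const}\cdot\pa K$ with a second free boson $K$ of momentum $y$. By Wick's theorem \cite{DMN}, \cite{MT}, if $v$ has weight $k$, then $Z(v)$ is a sum of quasimodular forms of weights $2i$, multiplied by homogeneous polynomials of degree $k-2i$ in $j,y$. The term with $i=0$ is the polynomial $\bar v$ obtained from $v$ by discarding derivatives and substituting $j,y$ for $J,K$.

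Let $\bar L,\bar H$ be these series for $\iota(L),\iota(H)$. Quasimodular forms of different weights are linearly independent. We have $Z(\iota L)=h-\frac{c-2}{24}-\frac1{12}E_2$, and $Z(\iota H)=w$ by (\ref{trace}). Hence
$$\bar L=h-\tfrac{c-2}{24},\qquad \bar H=w.$$

By homogeneity we may put $\ep=1$ and regard $\bar L,\bar H$ as formal power series in $j,y^2$. For free bosons $\overline{v_{(1)}v'}=\nabla\bar v\cdot\nabla\bar v'$. With $R=(2\bar L)^{1/2}=1+j+\cdots$, the $(1)$-products of $L$ and $H$ give
$$|\nabla R|^2=1,\qquad\nabla R\cdot\nabla\bar H=\de\bar H/R,\qquad|\nabla\bar H|^2=\de^2R^{2\de-2}.$$
The definition of $\ell$ gives $\bar H/R^\de=1-\frac12\de^2y^2+\cdots$. By the second equation this series is constant on $y=0$. So $\bar H=R^\de\cos\de\theta$ for a series $\theta=y+\cdots$, and the equations become $\nabla R\cdot\nabla\theta=0$ and $|\nabla\theta|^2=R^{-2}$. Thus the map $(j,y)\mapsto(R\cos\theta,R\sin\theta)$ has an orthogonal Jacobian matrix. It is therefore affine, and equals $(1+j,y)$.
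\end{proof}

\begin{theorem}\label{nofree}
If $n\ge2$, then $U$ is degenerate, or we are in case {\rm(A)} with $\de=3$.
\end{theorem}
\begin{proof}
Suppose not. By Proposition \ref{leading} we are in the situation of this section. Put $y_0=y_{1,1}$ and $y_1=y_{1,-1}$, so that $y_1^2=y_0^2+2$.

In the quotient $\cM[x,y_0]/\cM[x,y_1]$, level one is spanned by $L(-1)v$, where $v$ is the top vector. There $H(-1)v=\frac{\de w}{2h}L(-1)v$. By (\ref{ward}), $H(0)$ acts on this level by $w\big(1+\frac{\de(\de-1)}{2h}\big)$. By (\ref{trace}) it acts on the top of the submodule by $w\big(1-\frac{\de(\de-1)}{2h}\big)$. Writing $2h=x^2-\alpha$, we obtain the polynomial identity
$$(x^2-\alpha)\re(x+iy_1)^\de=\big(x^2-\alpha-\de(\de-1)\big)\re(x+iy_0)^\de.$$
Now
$$\re(x+iy)^\de=x\prod_{k=1}^m(x^2-\tau_ky^2),\qquad m=\tfrac{\de-1}2\ge2,\quad \tau_k=\tan^2\tfrac{k\pi}\de.$$
So the lists $(\tau_ky_0^2)$ and $(\tau_ky_1^2)$ have at least $m-1$ entries in common. This forces $y_0y_1\ne0$, and $\tau_1<\dots<\tau_m$ is a geometric progression with ratio $(y_1^2/y_0^2)^{\pm1}$.

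If $\de\ge7$, then $\tan\frac\pi\de\tan\frac{3\pi}\de=\tan^2\frac{2\pi}\de$. This means $\tau_1^2-6\tau_1+1=0$, that is, $\de=8$. But $\de$ is odd.

Let $\de=5$. Then $\tau_2/\tau_1=\varphi^6$ with $\varphi=\frac{1+\sqrt5}2$. Since $y_1^2/y_0^2=(\kappa+1)^2/(\kappa-1)^2$, we get $\kappa=\pm\varphi^{\pm1}$. After inverting $\kappa$ and twisting $V$ by an automorphism of $\C$, we may assume that $\kappa=\varphi$. Then $y_0^2=\frac12\varphi^{-3}$ and $\alpha=\tau_1y_0^2$, whence $c=134-60\sqrt5<0$. (This is the algebra $\W(2,5)$ found in \cite{BFK}, \cite{KW}.)

The Gram determinants of $\cM[x,y]$ at levels $1$ and $2$ are nonzero polynomials in $x,y$. By the degree estimate for commutators, they have degree at most $2+8=10$ and $2+8+4+10+16=40$. They are invariant under rotation by $2\pi/5$. Let $\Gamma_{r,s}$ be the union of the ten rotates of the lines $y=\pm y_{r,s}$. By Proposition \ref{lines} and these degree bounds, the divisors of the two determinants are
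$$\Gamma_{1,1}\qquad\text{and}\qquad2\Gamma_{1,1}+\Gamma_{2,1}+\Gamma_{1,2}.$$

Let $u\perp H$ be an eigenvector of $H(0)$ in $U$. It generates a highest weight $\cU$-module with $h=5$. By (\ref{ope}), levels $1$ and $2$ of this module consist of Virasoro descendants of $u$. So the Gram matrices have corank at least $1$ and $3$. The corresponding point $(x,y)$ thus lies on a line of $\Gamma_{1,1}$ and on one more of the thirty lines. These lines are real, they meet at multiples of $\pi/5$, and their distance from the origin is at most $y_{2,1}=\sqrt5\varphi\,y_0$. Hence
$$x^2+y^2\le\frac{(1+\sqrt5\varphi)^2y_0^2}{\sin^2(\pi/5)}<8.$$
By (\ref{xy}) we get $h<4$, a contradiction.
\end{proof}

\section{Virasoro modules and their tensor products}

We collect the results needed for degenerate multiplets. Put
$$c=13-6t-6t^{-1},\qquad h_{r,s}=\frac{(rt-s)^2-(t-1)^2}{4t}.$$
The module $M(h_{r,s})$ has a singular vector $S_{r,s}=L(-1)^{rs}+\cdots$, with coefficients in $\C[t^{\pm1}]$. Let $K_{r,s}$ be the quotient by it. If $t$ is a negative rational number, then $h_{r,s}\le0$ for all $r,s\ge1$, so this case will not occur. If $t$ is a positive rational number, write $t=Q/P$ in lowest terms. Replacing $t$ by $t^{-1}$ if necessary, we assume that $P=1$ or $P,Q\ge2$. We call $(r,s)$ \emph{admissible} in the following cases:
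\begin{center}
$t\notin\mathbb Q$;\qquad $P=1$, and $s<Q$ or $s=1$;\qquad $P,Q\ge2$, $r<P$, $s<Q$.
\end{center}

\smallskip\noindent(V1) (\cite{FF}, \cite{IK}.) $M(h)$ is reducible exactly when $h=h_{r,s}$, and its submodules are generated by singular vectors.
\begin{itemize}
\item If $t\notin\mathbb Q$, then $S_{r,s}$ is the only singular vector of positive level.
\item If $P=1$, one can take $s\le Q$, and then $S_{r,s}$ generates the maximal submodule. If moreover $s=1$, all other singular vectors of positive level have level greater than $2r$.
\item If $P,Q\ge2$ and $(r,s)$ is admissible, all singular vectors of positive level other than $S_{r,s}$ and $S_{P-r,Q-s}$ have level greater than $rs+(P-r)(Q-s)$.
\end{itemize}

\smallskip\noindent(V2) (The projection formula of \cite{FF}; cf.\ \cite{IK}, \cite{FZ}.) Put
$$\Sigma(r,s)=\{h_{a,b}:\ a=1,3,\dots,2r-1,\ \ b=1,3,\dots,2s-1\}.$$
Consider a nonzero intertwining operator from $K_{r,s}\times K_{r,s}$ to a module with integral weights. The lowest weight of its image lies in $\Sigma(r,s)$. If $z^{-2h_{r,s}}\sum g_kz^k$ is a four-point function of four highest weight vectors of $K_{r,s}$, the BPZ equation reads
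\begin{equation}\label{bpz}
I_t(k)\,g_k=\sum_{i<k}A_{k,i}(t)\,g_i,\qquad I_t(k)=\prod_{a,b}(k-h_{a,b}),\quad A_{k,i}\in\C[t^{\pm1}],
\end{equation}
with $a,b$ as in $\Sigma(r,s)$.

\smallskip\noindent(V3) (\cite{FF}, \cite{W}.) $V_c$ is simple unless $P,Q\ge2$. In that case its only nonzero proper submodule is generated by a singular vector $N$ of weight $h_N=h_{2P-1,1}=(P-1)(Q-1)$. The mode $N(0)$ vanishes on a highest weight vector of weight $h$ exactly when $h=h_{r,s}$ with $(r,s)$ admissible. The only highest weights below $h_N$ in the block of $L(c,0)$ are $0$ and $1$.

\smallskip\noindent(V4) The $C_1$-cofinite $V_c$-modules form a braided tensor category with twist $e^{2\pi iL(0)}$ \cite{CJORY}, and so do their direct limits \cite{CMY}. For admissible $(r,s)$ the module $K_{r,s}$ is rigid and self-dual. Its dimension is nonzero, being up to sign the product of the quantum integers $[r]$ and $[s]$ at $e^{\pi it}$ and $e^{\pi i/t}$. If $r=a+a'-1$ and $s=b+b'-1$, then $K_{r,s}$ is a direct summand of $K_{a,b}\bt K_{a',b'}$. See \cite{CJORY} for $t\notin\mathbb Q$, \cite{Mc}, \cite{MY} for $P=1$, and \cite[Theorem 1.1]{MS} for $P,Q\ge2$.

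For $t=p\in\Z$ and $2\le s<p$, we also use two consequences of \cite[Theorem 1.1]{MY}. First, $K_{r,1}\bt K_{r,s}$ is a direct sum of modules $K_{k,s}$ with $k$ odd. Second, $K_{r,s}\bt K_{1,s}$ has a composition factor of lowest weight $h_{r,3}$.

\section{Degenerate multiplets}

\subsection{Induced modules}
In this subsection $n\ge1$. Assume that $\de=h_{r,s}$ with $(r,s)$ admissible, and that $S_{r,s}U=0$. Put $K=K_{r,s}$. Each $u\in U$ gives a morphism $K\to X_u$. Since $V$ is generated by these modules, it is a direct limit of $C_1$-cofinite modules, and it is an associative algebra in that category \cite{CMY}.

A \emph{splitting} is a pair $Y=K_{a,b}$, $Z=K_{a',b'}$ with $a+a'-1=r$ and $b+b'-1=s$. We call $Y$ \emph{light} if $\Sigma(a,b)$ does not meet $2\de+\N$ and, when $\times\ne0$, does not contain $\de$. The following argument is of the kind used in \cite{KO} to attach Dynkin diagrams to algebras in $sl_2$-categories.

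\begin{lemma}\label{light}
Let $(Y,Z)$ be a splitting with $Y$ light.

{\rm(i)} For $0\ne u\in U$ there is an injective morphism $\alpha_u:V\bt Y\to V\bt Z$, which maps $X_v\bt Y$ into $(X_v\cdot X_u)\bt Z$ for every $v\in U$.

{\rm(ii)} If $n\ge2$, then $X_E\cdot X_E$ contains a nonzero singular vector whose weight lies in $\Sigma(a',b')\cap(2\de+\N)$.
\end{lemma}
\begin{proof}
For left $V$-modules, $\Hom_V(V\bt Y,V\bt Z)=\Hom(Y\bt Z,V)$. Fix a projection $Y\bt Z\to K$ with a section, and let $Z\bt Y\to K$ be the dual of the section. Composing with $K\to X_u$ we obtain $V$-module maps
$$\alpha_u:V\bt Y\to V\bt Z,\qquad\beta_u:V\bt Z\to V\bt Y.$$
The endomorphism $\beta_v\alpha_u$ corresponds to
\begin{equation}\label{comp}
Y\bt Y\longrightarrow Y\bt Z\bt Z\bt Y\longrightarrow K\bt K\longrightarrow X_u\cdot X_v .
\end{equation}

By (\ref{low}), a nonzero submodule of $(\cL+X_u\cdot X_v)/\cL$ has lowest weight in $2\de+\N$, or equal to $\de$, and the latter only if $\times\ne0$. Since $Y$ is light, (V2) shows that the image of (\ref{comp}) lies in $\cL$.

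The space $\Hom(Y\bt Y,\cL)$ is one-dimensional. For $\cL=V_c$ it is ${\rm End}\,Y$. For $\cL=L(c,0)$ it embeds in $\Hom(Y\bt Y,V_c')=\Hom(Y,Y')$, where primes denote contragredients. Thus $\beta_v\alpha_u$ is a scalar.

This scalar is nonzero if $(u,v)\ne0$. To see this, compose (\ref{comp}) with the coevaluation of $Y$ and with the map $V\to V_c'$ given by the invariant form. We get the coevaluation of $K$ followed by a nonzero element of $\Hom(K\bt K,V_c')$. This space is one-dimensional, and is spanned by the evaluation of $K$ followed by $V_c\to V_c'$. So the result is a nonzero multiple of the dimension of $K$. This proves (i).

For (ii), both $\beta_F\alpha_E$ and $\beta_E\alpha_F$ are nonzero scalars. So $\alpha_E$ is injective, $\beta_E$ is surjective, and $\alpha_E\beta_E\ne0$. The last map corresponds to a nonzero morphism $Z\bt Z\to X_E\cdot X_E$. By (\ref{null}), the weights of the target lie in $2\de+\N$. Now apply (V2) to a vector of lowest weight in the image.
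\end{proof}

\subsection{The position of $\de$ in the Kac table}
From now on $n\ge2$ and $U$ is degenerate. If $t=Q/P$ and $\de=h_{r,s}$, then $2PQ$ divides $(rQ-sP)^2-(P-Q)^2$, because $2\de\in\Z$. Hence
\begin{equation}\label{congr}
r^2\equiv1\pmod P,\qquad s^2\equiv1\pmod Q.
\end{equation}

We use an auxiliary algebra $V^\circ$. In case (B) put $V^\circ=V$. In case (A) let $V^\circ$ be the simple quotient of the subalgebra generated by $\omega$ and one vector $H$ with $(H,H)\ne0$. In both cases $\times=0$ in $V^\circ$. By Lemma \ref{basic}(i), the lowest singular vector of $M(\de)$ annihilates the generators of $V^\circ$.

\begin{lemma}\label{integer}
If $t=p$ is a positive integer, then $\de=h_{r,1}$ for some $r$.
\end{lemma}
\begin{proof}
Write $\de=h_{r,s}$ with $s\le p$, and suppose that $s>1$. By (\ref{congr}), $s<p$, so $p\ge3$. Apply Lemma \ref{light}(i) to $V^\circ$, with $Y=K_{1,s}$ and $Z=K_{r,1}$. Here $Y$ is light, because the elements of $\Sigma(1,s)$ are nonpositive. Since $K$ is simple, we obtain an embedding $K\bt Y\to R\bt Z$, where $R\subset V^\circ$ is a quotient of $K\bt K$.

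For odd $k$, the numbers $h_{k,s}-h_{r,1}-h_{r,s}$ lie in $\frac12\Z$ and are congruent modulo $\Z$. By (V4), the double braiding of $Z$ with $K$ is therefore a sign, and the double braiding of $Z$ with $R$ is trivial. As $R$ has integral weights, all weights of $R\bt Z$ lie in $h_{r,1}+\Z$. But $K\bt Y$ has the weight $h_{r,3}=h_{r,1}-r+2/p$, a contradiction.
\end{proof}

The obstruction in the next lemma is the one which produces logarithms outside the Kac table (cf.\ \cite{MR}).

\begin{lemma}\label{table}
If $t=t_0=Q/P$ with $P,Q\ge2$, then $\de=h_{r,s}$ with $(r,s)$ admissible.
\end{lemma}
\begin{proof}
Choose $(r,s)$ with $\de=h_{r,s}$ and $rs$ minimal. Since $h_{r,s}=h_{r-P,s-Q}$, we may assume by symmetry that $s\le Q$. Then $s<Q$ by (\ref{congr}).

Consider a four-point function of generators of $V^\circ$ in which both pairs have nonzero form. Insert the projection onto the Virasoro block of $L(c,0)$ in the intermediate channel. The coefficients $g_k$, normalized by $g_0=1$, satisfy (\ref{bpz}) at $t_0$.

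For irrational $t$, the vacuum conformal block with four external weights $h_{r,s}(t)$ also satisfies (\ref{bpz}). Its coefficients are
$$g_k(t)=f_k(t)^{\rm T}G_k(t)^{-1}f_k(t).$$
Here $G_k$ is the Gram matrix of $V_c$ in weight $k$, and $f_k$ is the three-point functional. Both have entries in $\C[t^{\pm1}]$. We have $V^\circ_0=\C\one$ and $V^\circ_1=0$. So by (V3), the part of $V^\circ$ in the block of $L(c,0)$ agrees with $V_c$ below weight $h_N$. Hence $g_k(t)$ is regular at $t_0$, with value $g_k$, for $k<h_N$. Now (\ref{bpz}) gives
\begin{equation}\label{limit}
\lim_{t\to t_0}I_t(h_N)\,g_{h_N}(t)=I_{t_0}(h_N)\,g_{h_N}.
\end{equation}

A factor of $I_{t_0}(h_N)$ vanishes only if $aQ-bP=\pm(2PQ-P-Q)$. Since $a,b$ are odd and $b<2Q-1$, the only solution is $(a,b)=(2P-1,1)$. Moreover $h_{2P-1,1}(t)$ has nonzero derivative. So $I_t(h_N)$ has at most a simple zero at $t_0$, and by (\ref{limit}) the function $g_{h_N}(t)$ is regular there.

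The matrix $G_{h_N}(t_0)$ has corank one, with kernel $\C N$. Regularity therefore forces $f_{h_N}(t_0)$ to vanish on $N$. This says that $N(0)$ vanishes in weight $\de$, and (V3) applies.
\end{proof}

\begin{corollary}\label{kills}
We have $\de=h_{r,s}$ for an admissible pair $(r,s)$ with $rs<2\de$ and $S_{r,s}U=0$. If $P=1$, then $s=1$.
\end{corollary}
\begin{proof}
The annihilator of $U$ is a submodule of $M(\de)$. It contains a singular vector $S$ of level less than $2\de$. For $t\notin\mathbb Q$ we are done by (V1). Otherwise use Lemmas \ref{integer} and \ref{table}. By (V1), either $S$ is of the required form, or a singular vector of that form has less than half the level of $S$. In the second case that vector annihilates $U$, by Lemma \ref{basic}(i).
\end{proof}

\subsection{Determination of $c$ and $\de$}

\begin{theorem}\label{degenerate}
Let $n\ge2$ and let $U$ be degenerate. Then $c=c_{p,1}$ for a positive integer $p$. We have $\de=2p-1$ in case {\rm(A)}, and $\de=(3p-2)/4$ in case {\rm(B)}.
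\end{theorem}
\begin{proof}
Take $(r,s)$ as in Corollary \ref{kills}. If $t\notin\mathbb Q$, then all nonzero elements of $\Sigma(r,1)$ and $\Sigma(1,s)$ are irrational. The splitting $(K_{r,1},K_{1,s})$ then contradicts Lemma \ref{light}(ii).

So $t=Q/P$. We may assume that $rt\ge s$. This is automatic for $P=1$, and otherwise we may replace $(t,r,s)$ by $(t^{-1},s,r)$. From $2\de>rs$ we get $(rt-s)^2>2rst$, and so $rt>3s$. We claim that, for $1\le a\le r$ and $1\le b\le2s-1$,
\begin{equation}\label{bound}
h_{a,b}<2\de,\qquad\text{and}\qquad h_{a,b}=\de\ \text{ only if }\ (a,b)=(r,s).
\end{equation}
If $at\le b$, then $|at-b|<2s<rt-s$, so $h_{a,b}<\de$. If $at>b$, then $h_{a,b}\le h_{r,1}<\de+\frac12rs<2\de$. In this case $h_{a,b}=\de$ means $(r-a)t=s-b$. Then $Q$ divides $s-b$, and $|s-b|<s\le Q$ gives $b=s$ and $a=r$. This proves (\ref{bound}).

\smallskip\emph{Let $r=2k$ be even.} Use the splitting $Y=K_{k,s}$, $Z=K_{k+1,1}$. By (\ref{bound}), $Y$ is light. By Lemma \ref{light}(ii) and (\ref{bound}), the number $h_{r+1,1}=k(k+1)t-k$ is an integer which is at least $2\de$. So $P$ divides $k(k+1)$. It also divides $4k^2-1$, by (\ref{congr}). Hence $P$ divides $k+1$ and $3$. The value $P=3$ would give $r\ge4>P$, so $P=1$, $t=p$ and $s=1$. Now
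$$2\de-h_{r+1,1}=\tfrac14p(r^2-2r-2)-\tfrac12(r-2),$$
which is positive for $r\ge4$. So $r=2$ and $\de=(3p-2)/4$. Since $\de\notin\Sigma(2,1)=\{0,2p-1\}$, (V2) gives $\times=0$. By Proposition \ref{hurwitz} we are in case (B).

\smallskip\emph{Let $r=2k+1$ be odd.} First use $Y=K_{k+1,1}$, $Z=K_{k+1,s}$. By (\ref{bound}), all elements of $\Sigma(k+1,s)$ are less than $2\de$. So $Y$ is not light, by Lemma \ref{light}(ii). In view of (\ref{bound}), this means that $s=1$ and $\times\ne0$. Thus we are in case (A), with $\de=k((k+1)t-1)$ and $k\ge1$.

Now use $Y=K_{k,1}$, which is light, and $Z=K_{k+2,1}$. We find that $X_E\cdot X_E$ has a nonzero singular vector of weight
$$h_{r+2,1}=2\de+1-\frac{k-2}{k}\,\de\ \ge\ 2\de.$$
For $k\ge3$ this gives $\de\le3$, which contradicts $2\de>r\ge7$.

For $k=2$ the weight is $2\de+1$. By (\ref{null}) and skew-symmetry, the subspace of $X_E\cdot X_E$ of this weight is spanned by $L(-1)E_{(-1)}E$. Since $L(1)L(-1)E_{(-1)}E=4\de E_{(-1)}E$, it contains no nonzero singular vector.

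So $k=1$ and $\de=2t-1$. As $\de$ is odd, $t$ is a positive integer.
\end{proof}

\section{Proof of the classification}

\begin{lemma}\label{seven}
In case {\rm(A)} with $c=c_{p,1}$ and $\de=2p-1$, we have $n\le3$.
\end{lemma}
\begin{proof}
Here $\de=h_{3,1}$. We first check that $S_{3,1}U=0$. For $\de>3$ this is Lemma \ref{basic}(i). For $\de=3$ it remains to show that $S_{3,1}u$ is orthogonal to all $a_{(-1)}b$. By (\ref{ward}) this pairing is a universal constant times $(u,a\times b)$. The constant is zero, because in $\W(2)$ we have $\times\ne0$ and $S_{3,1}U=0$ \cite{AM1}.

Let $\sum a_i\otimes b_i$ be a nonzero antisymmetric tensor in $U\otimes U$. Since $V$ is simple, $\sum Y(a_i,z)b_i\ne0$ \cite[Lemma 3.1]{DM}. By skew-symmetry, the lowest nonzero coefficient of this series has odd weight. By (V2) that weight lies in $\Sigma(3,1)=\{0,2p-1,6p-2\}$. So it is $\de$, and $\sum a_i\times b_i\ne0$. Thus $\times:\Lambda^2U\to U$ is injective, and $n\le3$.
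\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The algebras in (i) and (ii) are of the stated types by \cite{AM2} and \cite{AM1}. Those in (iii) exist by Proposition \ref{thirty}. By Proposition \ref{hurwitz}, it remains to determine $(c,\de,n)$.

In case (B) we have $n=2$. By Theorems \ref{nofree} and \ref{degenerate}, $c=c_{p,1}$ and $\de=(3p-2)/4$. Since $2\de\in\Z$ and $\de>2$, the integer $p$ is even and at least $4$.

In case (A) we have $n=3$ or $7$. For $\de\ge5$ the same two theorems give $c=c_{p,1}$ and $\de=2p-1$. For $\de=3$, Proposition \ref{three} gives $c=c_{2,1}$ or $c=-30$. If $c=c_{p,1}$, then $n=3$ by Lemma \ref{seven}.
\end{proof}

By Lemma \ref{basic}(ii), the automorphism group of $V$ is that of $U$ with its form and product. So a continuous symmetry is always present.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, the group ${\rm Aut}(V)$ is $SL_2(\C)$, $SO_3(\C)$ or $G_2(\C)$, according as $n=2$, $3$ or $7$.
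\end{corollary}

For the triplet algebras this group was determined in \cite{ALM}.

\section{Conclusion}

The doublet and triplet algebras are the only multiplet extensions of the Virasoro algebra in cases (A) and (B), apart from two algebras in weight three. For bosons of even weight the product on $U$ is commutative, and the singular products of a generator with itself need not lie in the Virasoro subalgebra. Our arguments do not apply there, and further examples exist, such as the algebras $\W(2,4,4)$ of \cite{BFK}, \cite{KW}. It would be interesting to classify those multiplets, and to describe the modules of the algebra $\W(2,3^7)$ in terms of $G_2$.

\end{document}
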